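\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}

\title{Non-integrability of homogeneous Hamiltonian systems via reflection along a homothetic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shibayama gave a criterion for the absence of a second real-meromorphic first integral
for planar homogeneous potentials of real degree $\beta$.
We give a new proof, which follows one straight-line orbit as its energy tends to zero.
Unless $2/\beta$ is an odd integer, it uses a single linear equation
and needs hypotheses at only one critical point.
A shooting argument settles the remaining positive degrees.
For $\beta=-2/3,-2/5,\dots$ we fall short of the stated criterion.
There we prove it for homogeneous first integrals,
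the case to which the original proof reduces by a step that we cannot justify.
\end{abstract}

\section{INTRODUCTION}

We study the Hamiltonian
\begin{equation}\label{ham}
H(\mathbf p,\mathbf q)=\tfrac12\|\mathbf p\|^2+U(\mathbf q),\qquad
U(c\mathbf q)=c^\beta U(\mathbf q)\quad(c>0),
\end{equation}
on $\mathbb R^2\times(\mathbb R^2\setminus\{\mathbf 0\})$,
and write $V(\theta)=U(\cos\theta,\sin\theta)$.
The potential $U$ is \emph{real-meromorphic}, that is,
locally a quotient of two real-analytic functions.
A real-meromorphic function $F$ is a \emph{first integral} if $\{F,H\}=0$.
It is \emph{independent from $H$} if $dF\wedge dH\not\equiv0$,
and \emph{homogeneous of degree $\rho$} if
$F(c^{\beta/2}\mathbf p,c\mathbf q)=c^\rho F(\mathbf p,\mathbf q)$ for $c>0$.

Ziglin \cite{Z82} obtained obstructions to integrability from the variational equation
along a complex orbit. Yoshida \cite{Y87} applied them to homogeneous potentials,
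for which this equation is hypergeometric, and Morales-Ruiz and Ramis \cite{MR}
sharpened the result by differential Galois theory.
Obstructions to real integrals were found by Ziglin \cite{Z97} and,
for orbits asymptotic to saddle-centers, by Grotta Ragazzo \cite{GR}
and by Yagasaki and Yamanaka \cite{YY}.
Shibayama \cite{S} used McGehee's blow-up \cite{McG} to treat real integrals
of \eqref{ham} for real $\beta$.

Our aim is a simpler proof of Shibayama's criterion. Put
\[ E=\{-2/3,\,-2/5,\,-2/7,\dots\}. \]

\begin{theorem}\label{th1}
Suppose that
\begin{enumerate}
\item $\beta\ne-2,0$;
\item $V$ has critical points $\theta_{-1}<\theta_0<\theta_1$;
\item $V$ is finite and negative on $[\theta_{-1},\theta_1]$;
\item $V$ has no other critical point in this interval;
\item $V''(\theta_{\pm1})<0$;
\item $V''(\theta_0)>-\frac18(\beta+2)^2V(\theta_0)$.
\end{enumerate}
\textup{(a)} If $\beta\notin E$, then \eqref{ham} has no real-meromorphic first integral
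independent from $H$.

\noindent
\textup{(b)} If $\beta\in E$, then it has no such integral that is homogeneous
and has no pole in the sector $\theta_{-1}\le\theta\le\theta_1$.
\end{theorem}

For almost all degrees the proof gives much more.

\begin{theorem}\label{th2}
Suppose that $\beta\neq0$ and that $2/\beta$ is not an odd integer.
If $V$ has a critical point $\theta_0$ with $V(\theta_0)<0$ at which assumption 6 holds,
then \eqref{ham} has no real-meromorphic first integral independent from $H$.
\end{theorem}

\begin{remark}\label{gap}\upshape
In \cite{S} the conclusion of (a) is stated for $\beta\in E$ as well.
We have neither proved nor disproved it for those degrees.
The proof in \cite{S} begins by replacing $F$ with a homogeneous integral,
using a Laurent series in $p_1,p_2,q_1,q_2$ around the origin.
An analytic function on the phase space need not have such a series
($\|\mathbf q\|$ has none), and we see no way to justify the replacement.
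Our proof of (a) does not use it.

Part (b) covers every integral to which the replacement applies.
Indeed, \cite{S} requires the poles of $F$ to form a discrete set,
and a homogeneous $F$ with this property has no poles at all.
Remark \ref{sink} treats a further part of the case $\beta\in E$.
\end{remark}

Section 2 sets up the coordinates and proves two elementary lemmas.
Section 3 proves both theorems, and Section 4 recovers the two examples of \cite{S}.
Section 5 compares the argument with earlier ones.

\section{MCGEHEE'S COORDINATES}

Multiplying $U$ by a positive constant, we may assume that $V(\theta_0)=-1/2$. Put
\[
\mathbf q=r(\cos\theta,\sin\theta),\qquad
\mathbf p=r^{\beta/2}\bigl(v(\cos\theta,\sin\theta)+w(-\sin\theta,\cos\theta)\bigr),
\]
and $dt=r^{1-\beta/2}d\tau$. We treat $\theta$ as a real variable,
so $\theta_1=\theta_{-1}+2\pi$ is allowed.
With $\kappa=1+\beta/2$ and $z=(v^2+w^2)/2+V(\theta)$ we have $H=r^\beta z$ and
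\begin{equation}\label{mcg}
\dot r=rv,\qquad \dot\theta=w,\qquad \dot v=\kappa w^2-\beta z,\qquad
\dot w=-\kappa vw-V'(\theta),
\end{equation}
where the dot is $d/d\tau$. Time reversal is the map $(v,w)\mapsto(-v,-w)$,
which we denote by a bar.

\paragraph{The homothetic orbits.}
The plane $\theta=\theta_0$, $w=0$ is invariant. Its orbit of energy $h<0$ is
\begin{equation}\label{orbit}
v=\tanh s,\qquad r^\beta=2|h|\cosh^2s,\qquad s=\beta\tau/2 .
\end{equation}
For small $|h|$ it crosses $r=1$ at $s=\pm T$, where $2|h|\cosh^2T=1$.
Thus $T\to\infty$ as $h\to0$.

The variation $\xi=\delta\theta$ along \eqref{orbit} satisfies
$\ddot\xi+\kappa v\dot\xi+V''(\theta_0)\xi=0$, and $\delta w=\dot\xi$.
The substitution $y=\xi\cosh^ms$ turns this into
\begin{equation}\label{pt}
y_{ss}+\bigl(\omega^2+m(m-1)\sech^2s\bigr)y=0,\qquad
m=\frac12+\frac1\beta,\quad \omega^2=\frac{4V''(\theta_0)-\kappa^2}{\beta^2}.
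\end{equation}
Assumption 6 says exactly that $\omega^2>0$; we take $\omega>0$.
Since $\sech^2s$ is integrable, \eqref{pt} has a solution with
\begin{equation}\label{AB}
y=e^{i\omega s}+o(1)\quad(s\to-\infty),\qquad
y=Ae^{i\omega s}+Be^{-i\omega s}+o(1)\quad(s\to+\infty),
\end{equation}
and these expansions may be differentiated once.
The Wronskian of this solution and its conjugate gives $|A|^2-|B|^2=1$.
The next lemma is classical (see \cite[\S25]{LL}).

\begin{lemma}\label{refl}
If $2/\beta$ is not an odd integer, then $B\ne0$.
\end{lemma}

\begin{proof}
Suppose that $B=0$, and write $y=e^{i\omega s}g(v)$ with $v=\tanh s$. Then
\[ (1-v^2)g''+(2i\omega-2v)g'+m(m-1)g=0 . \]
The singular points $1,-1,\infty$ are regular, and the exponents at $\pm1$
are $0$ and $\pm i\omega$. The function $g$ has limits at $v=\pm1$,
whereas $(1\mp v)^{\pm i\omega}$ does not. So $g$ is holomorphic at both points.
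It is therefore entire, and hence a polynomial.
If $n$ is its degree, the top coefficient gives $n(n+1)=m(m-1)$.
Thus $m$ is an integer, which means that $2/\beta$ is odd.
\end{proof}

\paragraph{The spiral.}
This paragraph is not needed for Theorem \ref{th2}.
Let $\beta>-2$, let assumptions 1--6 hold, and reflect the plane if necessary
so that $V(\theta_1)\le V(\theta_{-1})$.
The last three equations of \eqref{mcg} define a flow on $\mathcal M=\{z=0\}$,
with equilibria $D_l=(\theta_l,-v_l,0)$, where $v_l=\sqrt{-2V(\theta_l)}$.
On $\mathcal M$ we have $\dot v=\kappa w^2\ge0$,
so the limit set of a bounded half-orbit consists of equilibria.

In the coordinates $(\theta,w)$ the eigenvalues at $D_l$ solve
$\lambda^2-\kappa v_l\lambda+V''(\theta_l)=0$, and the eigenvectors are $(1,\lambda)$.
So $D_1$ is a saddle and $D_0$ is a repelling focus.
Let $\sigma$ be the branch of the stable curve of $D_1$ that arrives from $\theta<\theta_1$.

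\begin{lemma}\label{spiral}
The orbit $\sigma$ stays in $\theta_{-1}<\theta<\theta_1$ and tends to $D_0$ as
$\tau\to-\infty$. An analytic germ on $\mathcal M$ at $D_0$ that vanishes along
$\sigma$ is zero.
\end{lemma}

\begin{proof}
On $\sigma$ we have $v<-v_1$, so $V(\theta)\le-v^2/2<V(\theta_1)\le V(\theta_{-1})$.
Hence $\theta$ never reaches $\theta_{\pm1}$, and the only equilibrium available
as $\tau\to-\infty$ is $D_0$. Since $D_0$ is a focus, $\sigma$ meets every line through
$D_0$ in a sequence of points tending to $D_0$. The germ vanishes on each such line.
\end{proof}

\section{PROOF OF THEOREM 1}

Suppose that $F$ is a real-meromorphic first integral independent from $H$.
The flow crosses $r=1$ transversally at the points $(\theta,v,w)=(\theta_0,\pm1,0)$.
Near each of them, $h=H$ and $x=(\theta-\theta_0,w)$ are coordinates on $r=1$.
In a flow box $F$ does not depend on time, so it restricts to these two sections as
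\[ F_\pm(h,x)=P_\pm(h,x)/Q_\pm(h,x), \]
with $P_\pm,Q_\pm$ analytic near $(0,0)$.
By independence and the identity theorem, $F_-$ is not a function of $h$ alone.

\paragraph{The case where $2/\beta$ is not an odd integer.}
Here we use only the hypotheses of Theorem \ref{th2}, and so we prove that theorem too.

\emph{Step 1: leading terms.}
Let $P^0_\pm$ and $Q^0_\pm$ be the lowest non-zero homogeneous parts of $P_\pm$ and $Q_\pm$
with respect to $x$. Their coefficients are analytic in $h$. Put $f_\pm=P^0_\pm/Q^0_\pm$.
We may assume that $f_-$ depends on $x$.
Indeed, if $f_-=c(h)$, we replace $F$ by $F-c(H)$, which is defined for small $|H|$,
and the new $f_-$ has positive degree in $x$.

For small $h<0$, the flow near the orbit \eqref{orbit} maps the first section to the second by
$x\mapsto L_hx+O(|x|^2)$, where $L_h$ is given by the variational equation.
This map preserves $F$. Comparing lowest terms gives
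\[ f_+(h,L_hx)=f_-(h,x). \]
For small $h\neq0$, the function $f_-(h,\cdot)$ is a non-constant quotient of binary forms.
So it has a line $\ell_h\subset\mathbb C^2$ of zeros or poles.
Then $P^0_-Q^0_-$ vanishes on $\ell_h$, and $P^0_+Q^0_+$ vanishes on $L_h\ell_h$.
Divide each of these two products by the highest possible power of $h$ and set $h=0$.
This leaves two non-zero binary forms, each with finitely many lines of zeros. Hence
\begin{equation}\label{finite}
\text{$\ell_h$ and $L_h\ell_h$ have only finitely many limit lines as $h\to0$.}
\end{equation}

\emph{Step 2: the limit $h\to0$.}
At $s=\pm T$, replace $x$ by the coordinates
\[ \tfrac12\bigl(y+y_s/(i\omega),\ y-y_s/(i\omega)\bigr). \]
Apart from the common factor $\cosh^mT$, these linear changes have invertible limits as
$T\to\infty$, so \eqref{finite} remains true.
By \eqref{AB} and its conjugate, in the new coordinates
\[
L_h=\begin{pmatrix}A\zeta&\overline B\\ B&\overline A\zeta^{-1}\end{pmatrix}+o(1),
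\qquad \zeta=e^{2i\omega T}.
\]
Every $\zeta$ on the unit circle occurs along a sequence $T\to\infty$.
So for every such $\zeta$, the displayed matrix maps one of the limit lines of $\ell_h$
to one of the limit lines of $L_h\ell_h$.
By \eqref{finite}, a single pair of lines, spanned by $(a_1,a_2)$ and $(b_1,b_2)$,
serves for infinitely many $\zeta$:
\[ b_2(A\zeta a_1+\overline Ba_2)=b_1(Ba_1+\overline A\zeta^{-1}a_2). \]
We compare powers of $\zeta$. Since $A\ne0$, we get
\[ a_1b_2=a_2b_1=0,\qquad \overline B\,a_2b_2=B\,a_1b_1 . \]
The first equations give $(a_1b_1)(a_2b_2)=0$.
Since $B\neq0$ by Lemma \ref{refl}, both factors vanish.
So all four products $a_ib_j$ are zero, which is impossible for two non-zero vectors.
This proves Theorem \ref{th2}.

\medskip
The degrees still to be treated are $2,2/3,2/5,\dots$ and those in $E$.

\paragraph{The case of $\beta>0$.}
We write $(1,X)$ for the zero-energy point with $r=1$ and $(\theta,v,w)=X\in\mathcal M$.

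\begin{lemma}\label{shoot}
Let $\beta>0$ and $X,Y\in\sigma$. There are orbits that pass arbitrarily close to both
$(1,X)$ and $(1,\overline Y)$.
\end{lemma}

\begin{proof}
Choose $J=[\theta_1-\delta,\theta_1+\delta]$ so small that $V<0$ and $V''<0$ on $J$,
and that the local stable and unstable curves of $D_1$ lie in $v<0$ and are graphs
over a neighborhood of $J$.
The orbits of $(1,X)$ and $(1,Y)$ have $r\to0$.
For small $\varepsilon$ they cross $r=\varepsilon$ at points $X'$ and $Y'$
over the local stable curve, with angles $\theta_X,\theta_Y$ in the interior of $J$.
It suffices to find orbits close to $X'$ and $\overline{Y'}$.

Let $\Omega=\{r<\varepsilon,\ |\theta-\theta_1|<\delta\}$.
Shoot into $\Omega$ from $(r,\theta)=(\varepsilon,\theta_X)$,
with small energy $h<0$ and $|w-w(X')|\le\eta$.
In $\Omega$ the variables $v,w$ are bounded and $\dot v\ge\beta|h|\varepsilon^{-\beta}>0$,
so the orbit leaves $\Omega$ in finite time.
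It leaves transversally. On $r=\varepsilon$ this holds because $v$ increases.
On a side $\theta=\theta_1\pm\delta$ it holds because $w=0$ would give
$\ddot\theta=-V'(\theta)$, which has the sign of $\theta-\theta_1$,
so the orbit would have come from outside.
Hence the angle of exit depends continuously on the initial $w$.

For $h=0$ and small $\eta$, the two orbits with $w=w(X')\pm\eta$ follow the two branches
of the unstable curve and leave through opposite sides. This persists for small $h<0$.
So some intermediate orbit leaves at $(r,\theta)=(\varepsilon,\theta_Y)$.

Now let $\eta\to0$, with $h\to0$ accordingly.
The initial points tend to $X'$, whose orbit never leaves $\Omega$,
so the exit times tend to infinity.
Let $Z$ be a limit of the exit points.
The forward orbit of $\overline Z$ has zero energy and stays in the closure of $\Omega$.
On it $v$ is non-decreasing and $r$ is bounded, so $v\le0$.
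Its projection to $\mathcal M$ therefore tends to $D_1$ with $\theta$ always in $J$,
and so lies on the local stable curve.
As this curve is a graph over $\theta$, we get $\overline Z=Y'$.
\end{proof}

Expand $F_-=\sum_{j\ge\nu}c_j(x)h^j$ formally, with meromorphic coefficients.
Let $c_k$ be the first coefficient that is not constant, and replace $F$ by
\begin{equation}\label{norm}
H^{-k}\Bigl(F-\sum_{j<k}c_jH^j\Bigr).
\end{equation}
After cancelling powers of $h$, we have $Q_-(0,\cdot)\not\equiv0$,
and $F_-(0,\cdot)$ is not constant.

Write $F_+=h^nP/Q$ with $n\in\mathbb Z$ and with $P,Q$ not divisible by $h$.
By Lemma \ref{spiral} and time reversal, there is $Y\in\sigma$ with $PQ\ne0$ at
$(1,\overline Y)$. Near this point $F$ is continuous as a map to $\mathbb R\cup\{\infty\}$.
Put $c=F(1,\overline Y)$.
Since $F$ is invariant under the flow as a meromorphic function,
it takes equal values at any two points of an orbit at which it is continuous.
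Lemma \ref{shoot} therefore gives $F(1,X)=c$ for every $X\in\sigma$ near $D_0$
at which $Q_-\ne0$.
Such $X$ exist by Lemma \ref{spiral}, so $c$ is finite.
Thus $Q_-(P_--cQ_-)$ vanishes along $\sigma$,
and Lemma \ref{spiral} gives $F_-(0,\cdot)\equiv c$.
This contradiction completes the proof of (a).

\paragraph{The case of $\beta\in E$.}
Now $F=r^\rho\psi(\theta,v,w)$ is analytic near the connected smooth hypersurface
\[ \mathcal Z=\{H=0,\ \theta_{-1}\le\theta\le\theta_1\}. \]
Dividing by a power of $H$, we may assume that $F\not\equiv0$ on $\mathcal Z$.
On a zero-energy orbit over $\sigma$, the product $r^\rho\psi$ is constant,
$\psi$ is bounded, and $r$ takes all positive values.
If $\rho\ne0$, this forces $\psi=0$ on $\sigma$,
and so $F=0$ on $\mathcal Z$ by Lemma \ref{spiral}.
Hence $\rho=0$, and the same lemma shows that $F$ equals a constant $c$ on $\mathcal Z$.
But then $F-c=H^kF_1$ with $k\ge1$ and $F_1\not\equiv0$ on $\mathcal Z$.
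The integral $F_1$ has degree $-k\beta\ne0$, which we have just excluded.
This proves (b). \qed

\begin{remark}\label{sink}\upshape
For analytic $F$, homogeneity can be dropped in (b) if a branch of the unstable curve of
$D_1$ tends to a hyperbolic sink $D_*$ of the flow on $\mathcal M$.
The normalization \eqref{norm} keeps $F$ analytic along the connected smooth part of
$\{H=0\}$ that contains $\mathcal Z$.
Let $X\in\sigma$. Zero-energy orbits that start close to $(1,X)$, on the side of that branch,
spend a long time near $D_1$, where $v<0$.
So they enter any given small trapping neighborhood of $D_*$ with $r<1$.
Since $v>0$ there, they cross $r=1$ inside it.
Hence $F(1,X)=F(1,D_*)$ for all $X\in\sigma$, and Lemma \ref{spiral} contradicts the
normalization.
\end{remark}

\section{APPLICATION}

Both examples of \cite{S} follow from Theorem \ref{th2} by a computation at one point.

\paragraph{The Isosceles Three-Body Problem}
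With mass ratio $\alpha>0$, the potential has degree $\beta=-1$ and
\[ V(\theta)=-\frac1{\cos\theta}-\frac{4\alpha^{3/2}}{\sqrt{\alpha+2\sin^2\theta}} . \]
Here $V(0)=-(1+4\alpha)$, $V'(0)=0$ and $V''(0)=7$.
So for $\alpha<55/4$ there is no real-meromorphic first integral independent from $H$.

\paragraph{Yoshida's Example}
For $U=-\frac14(q_1^4+q_2^4)-\frac\varepsilon2q_1^2q_2^2$ we have $\beta=4$ and
\[ V(\theta)=-\frac14+\frac{1-\varepsilon}8\sin^22\theta . \]
Theorem \ref{th2} applies at $\theta_0=0$ if $\varepsilon<-1/8$,
and at $\theta_0=\pi/4$ if $\varepsilon>25/7$.
This includes $\varepsilon\le-1$, where assumption 3 fails.

\section{COMPARISON WITH EARLIER PROOFS}

\paragraph{Proof methods}
After its reduction to homogeneous integrals, \cite{S} examines stable and unstable manifolds
in three cases for each of three ranges of $\beta$.
The proof of Theorem \ref{th2} needs no such reduction, no invariant manifolds
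and no division into ranges of $\beta$.
It also needs no differential Galois theory.

\paragraph{Sources of the ideas}
The passage to leading terms in Step 1 is Ziglin's \cite{Z82},
and the reduction of the variational equation to hypergeometric type is Yoshida's \cite{Y87}.
Step 2 is closest to \cite{GR}, where a non-zero reflection coefficient obstructs integrability
near a loop to a saddle-center; see also \cite{Z97,YY}.
In our setting the variation of the energy supplies the rotating phase $\zeta$.
Lemma \ref{spiral} is the geometric idea of \cite{S},
and our proof of (b) is a shortened form of the argument given there.
Such spirals go back to the study of collision orbits, for instance in \cite{D,M}.

\paragraph{Homogeneous degree}
Theorem \ref{th2} covers all irrational degrees, all $\beta<-2$,
and all integers other than $0,\pm2$.
Its restriction on $\beta$ cannot simply be removed:
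the separable potential $U=(q_2^2-q_1^2)/2$ satisfies its other hypotheses at $\theta_0=0$.
The integers with $2/\beta$ odd are $\pm2$,
the degrees for which the table of \cite{MR} also imposes no condition.

\paragraph{Class of functions}
In Theorem \ref{th1}(a) and Theorem \ref{th2} the poles of $U$ and $F$ may form hypersurfaces,
as those of $U$ do in the isosceles problem.
Nothing is assumed about $F$ at $\mathbf q=\mathbf 0$ or at infinity.

\end{document}
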